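# Periodicity and Positive Entropy in 3-Step Recurrences: Short Proofs

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** A 3-step linear fractional recurrence
$$z_{n+3}=\frac{\alpha_0+\alpha_1z_n+\alpha_2z_{n+1}+\alpha_3z_{n+2}}{\beta_0+\beta_1z_n+\beta_2z_{n+1}+\beta_3z_{n+2}}\tag{0.1}$$
defines a rational map $f(z_1,z_2,z_3)=(z_2,z_3,z_4)$ of $\mathbf P^3$. Bedford and Kim [BK1] showed that this family contains pseudo-automorphisms of positive entropy, and they listed its members of finite order. We give short proofs of both results, which are their Theorems 1 and 5. Their other theorems are not treated here.

A *pseudo-automorphism* is a birational self-map such that neither it nor its inverse contracts a hypersurface. We write $\delta_p$ for the dynamical degrees and $\omega$ for either non-real cube root of unity.

**Theorem 1.** *Let $\alpha=(a,0,\omega,1)$ with $a\ne0$, and $\beta=(0,1,0,0)$. There is a composition $Z\to\mathbf P^3$ of blowups of points and smooth curves such that the induced map $f_Z$ is a pseudo-automorphism. Both $\delta_1(f)$ and $\delta_2(f)$ equal the largest root $\delta\approx1.28064$ of $Q(t)=t^8-t^5-t^4-t^3+1$, and the entropy of $f_Z$ is $\log\delta$.*

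We call (0.1) *trivial* if it is affine, or does not involve $z_n$, or involves only $z_n$. In the last case it is three interlaced copies of a Möbius map, which [BK1, Lemma 3.5] also sets aside. Two recurrences are *equivalent* if they differ by an affine change of $z$. The *period* is the order of $f$.

**Theorem 2.** *A nontrivial recurrence (0.1) is periodic if and only if it is equivalent to one of*
$$z_{n+3}=\frac{c+cz_{n+1}+z_{n+2}}{z_n},\qquad c=\pm1\qquad(\text{period }8),$$
$$z_{n+3}=\frac{c/(1-c)+cz_{n+1}+z_{n+2}}{c^2+z_n},\qquad c^3=-1\qquad(\text{period }12).$$

The examples of period 8 go back to Lyness [Ly] and to Csörnyei and Laczkovich [CL], who settled the case of denominator $z_n$. For period 12 see also [BK2] and the computer search [Lo].

In [BK1], Theorem 2 is obtained by sorting the possible orbits of a contracted plane, computing the action on cohomology for each, and finishing by computer. Our proof compares two fixed points. One lies at infinity, over an invariant line found in [BK1, Lemma 4.5]. It shows that a period $p$ is divisible by 4, and that the Galois involution $e^{2\pi i/p}\mapsto-e^{2\pi i/p}$ fixes two of the three coefficients of the normalized recurrence. Applying this involution to the multipliers at a finite fixed point leaves three easy cases. Linearization at a fixed point is a standard test for periodicity (see [CGM]); the new step is the Galois argument.

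For Theorem 1 we keep two objects from [BK1]: a cycle of eight divisors and an invariant pencil of quartics. A time-reversal symmetry and an invariant 3-form then replace the analysis of indeterminacy loci, the matrix on cohomology, and the computer study of the singularities of the quartics. We regard divisors as valuations, as in [CC], and read off the degree from a pattern of zeros and poles, as in Halburd's method [H]. The value $a=\omega$ needs separate attention: it requires twenty blowups in place of the eleven described in [BK1, §7].

General facts are collected in §1. We normalize the recurrence in §2 and prove Theorem 2 in §3. Theorem 1 is proved in §§4–5, which do not depend on §§2–3. The invariant quartic is verified in the Appendix. No step uses a computer.

**§1. Rational maps.** Let $\mu_q$ be the group of $q$th roots of unity. The following lemma is classical.

**Lemma 1.1.** *Let $g$ be a birational map of order $q$ which is holomorphic at a fixed point, with derivative $L$ there. Then $L$ is diagonalizable and its eigenvalues generate $\mu_q$. Every vector fixed by $L$ is tangent to a curve of fixed points of $g$.*

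*Proof.* We have $L^q=I$. In coordinates centered at the point, $\sum_{j=0}^{q-1}L^{-j}g^j$ is a local biholomorphism conjugating $g$ to $L$. ∎

By a *divisor* we mean an irreducible hypersurface in some smooth projective model, identified with its valuation. A birational map permutes the set of all divisors. It is a pseudo-automorphism of $Z$ exactly when it permutes those that lie on $Z$. If $V$ is a point or a curve, $[V]$ denotes the divisor obtained by blowing it up.

The entropy of a rational map of $Z$ is defined using orbits that avoid indeterminacy. It equals the entropy of the shift on the closure $\hat Z\subset Z^{\mathbf N}$ of the set of these orbits [Gu]. We use four general facts.

(a) Dynamical degrees are birational invariants, and $\delta_2(f)=\delta_1(f^{-1})$ in dimension 3. For a pseudo-automorphism of a blowup $Z$ of $\mathbf P^3$, $\delta_1$ is the spectral radius of $f^*=f_*^{-1}$ on $\mathrm{Pic}(Z)$.

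(b) The entropy is at most $\max_p\log\delta_p$ [DS].

(c) An automorphism of a smooth projective surface has entropy $\log\delta_1$ [Gr], [Y].

(d) Suppose a birational map $h$ of a smooth projective threefold $X$ preserves each component of the general fiber of a surjective morphism $X\to\mathbf P^1$. Then $\delta_1(h)=\delta_1(h|_S)$ for a component $S$ of a very general fiber [DN, Theorem 1.1 and §3].

**§2. Non-critical maps.** Following [BK1], we call a recurrence *critical* if it is equivalent to
$$z_{n+3}(z_n+b)=a+cz_{n+1}+z_{n+2},\qquad c\ne0.\tag{2.1}$$

**Proposition 2.1.** *A nontrivial periodic recurrence is critical.*

*Proof.* Suppose first that $\beta_1=0$. Then $\alpha_1\ne0$, $(\beta_2,\beta_3)\ne(0,0)$, and
$$\alpha_1z_n=z_{n+3}(\beta_0+\beta_2z_{n+1}+\beta_3z_{n+2})-\alpha_0-\alpha_2z_{n+1}-\alpha_3z_{n+2}.$$
Take for $z_1,z_2,z_3$ polynomials in one variable of degrees $4,3,2$, and let $d_n=\deg z_n$. Going backward, $d_n=d_{n+1}+d_{n+3}$ if $\beta_2\ne0$, and $d_n=d_{n+2}+d_{n+3}$ otherwise. Indeed, the inequalities $d_{n+2}+d_{n+3}>d_{n+1}>d_{n+2}>d_{n+3}$ exclude cancellation and persist at each step. The degrees are unbounded, so $f$ is not periodic.

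Thus we may assume $\beta_1=1$ and, after a translation, $\alpha_1=0$. Now
$$z_n=-\beta_0-\beta_2z_{n+1}-\beta_3z_{n+2}+(\alpha_0+\alpha_2z_{n+1}+\alpha_3z_{n+2})/z_{n+3}.$$
Suppose $(\beta_2,\beta_3)\neq(0,0)$, and put $z_j=u_j/\varepsilon$ for $j=1,2,3$, with independent variables $u_j$. For $n\le0$ we get $z_n=u_n/\varepsilon+O(1)$, where $u_n=-\beta_2u_{n+1}-\beta_3u_{n+2}$ is a nonzero linear form in $u_1,u_2$. So $z_3$ never recurs, a contradiction.

We are left with $z_{n+3}(z_n+b)=a+cz_{n+1}+dz_{n+2}$, where $(c,d)\ne(0,0)$. The fixed points $(z,z,z)$, and their multipliers $t$, are given by
$$zw=a+(c+d)z,\qquad wt^3-dt^2-ct+z=0,\qquad w:=z+b.\tag{2.2}$$
If $w\ne0$, then $f$ is holomorphic at the fixed point with Jacobian $-z/w$. If $z\ne0$, then $f^{-1}$ is holomorphic there with Jacobian $-w/z$. By Lemma 1.1, either $zw\ne0$, in which case we call the point *regular*, or $z=w=0$, which forces $a=b=0$.

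Suppose $cd=0$. There is a regular fixed point, since for $a=b=0$ we may take $z=c+d$. Its multipliers have modulus 1, so their first two elementary symmetric functions have equal moduli. This gives $|c|=|d|$, a contradiction. Hence $cd\ne0$, and rescaling $z$ makes $d=1$. ∎

**§3. Periodic maps.** In this section $f$ is given by (2.1), $w_n=z_n+b$, and $\rho,\sigma$ are the fixed points of $M(z)=c/(z+b)$. Thus $b=-\rho-\sigma$ and $c=-\rho\sigma$.

**Lemma 3.1.** *Suppose $f$ has period $p$. Then $\rho\ne\sigma$, $p$ is even, and $\mu_{p/2}$ is generated by $\rho$ and $\pm\sqrt{\rho/\sigma}$. In particular, $4\mid p$ and $b,c\in\mathbf Q(\mu_{p/2})$. If $c=-1$, then $a=-1+b-b^2/2$.*

*Proof.* Put $s=1/z_1$. The recurrence gives
$$sz_3=\frac{c+s(a+z_2)}{z_0+b},\qquad z_4=\frac{sz_3+s(a+cz_2)}{1+bs}.$$
So $f^2$ is holomorphic at the points where $s=0$ and $z_0\ne-b$, and it has the form
$$(z_0,z_2,s)\mapsto\big(z_2,\ M(z_0)+O(s),\ s/M(z_0)+O(s^2)\big).$$
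Hence $z_n$ has a pole along $\{s=0\}$ exactly when $n$ is odd, and $p$ is even. The map $M$ has finite order, so $\rho\ne\sigma$. Since $M'(\rho)=\rho/\sigma$, the multipliers of $f^2$ at $(\rho,\rho,0)$ are $\pm\sqrt{\rho/\sigma}$ and $1/\rho$. By Lemma 1.1 they generate $\mu_{p/2}$, which therefore contains $-1$, $\rho$ and $\sigma$.

Now let $c=-1$. The map $f^4$ fixes $(\rho,\sigma,0)$, and its multiplier normal to $\{s=0\}$ is $1/(\rho\sigma)=1$. By Lemma 1.1, a curve of 4-periodic solutions crosses $\{s=0\}$ at this point. On that curve, adding (2.1) for $n=1,2$, and then for $n=0,3$, gives
$$z_1(z_0+z_2+b)=2a+z_0-z_2-bz_0,\qquad z_3(z_0+z_2+b)=2a+z_2-z_0-bz_2.$$
As $s\to0$ we have $z_3/z_1\to\rho$, so $2a+\sigma-\rho-b\sigma=\rho(2a+\rho-\sigma-b\rho)$. With $\sigma=1/\rho$ and $b=-\rho-\sigma$, this reads $(1-\rho)(2a+2-2b+b^2)=0$. Finally $\rho\ne1$, because $\rho\ne\sigma$. ∎

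**Lemma 3.2.** *If $f$ is periodic, then one of the following holds:*

(i) $b=c^2$ *and* $c^3=-1$;

(ii) $b=0$ *and* $c^3=1$;

(iii) $z(z+b)=c$ *at every regular fixed point.*

*Proof.* Since $4\mid p$, the field $\mathbf Q(\mu_p)$ has an automorphism $\tau$ that fixes $\mu_{p/2}$ and negates the other elements of $\mu_p$. Call a number *even* if $\tau$ fixes it and *odd* if $\tau$ negates it. By Lemma 3.1, $b$ and $c$ are even.

The multipliers at a regular fixed point generate $\mu_p$, so at least one is odd. By (2.2), their elementary symmetric functions are $1/w$, $-c/w$ and $-z/w$. If $\lambda$ is one multiplier, and $u,v$ are the sum and product of the other two, then
$$\lambda u+v=-c(\lambda+u),\qquad 1+\lambda v=b(\lambda+u).$$
We separate these equations into even and odd parts.

If all three multipliers are odd, the even part of the second equation is $1=0$.

If $\lambda$ is the only odd one, the odd parts give $u=-c$ and $v=b$. The even parts give $v=-cu$ and $bu=1$. This is (i).

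If $\lambda$ is the only even one, then $u$ is odd and $v$ is even. We get
$$(\lambda+c)u=0,\qquad bu=0,\qquad v=-c\lambda,\qquad 1+\lambda v=b\lambda.$$
If $u\ne0$, this gives (ii). If $u=0$, then $w=1/\lambda$ and $z=-v=c\lambda$, so $zw=c$. ∎

**Lemma 3.3.** *Let $b=0$. Then $f^8=\mathrm{id}$ if and only if $a=c=\pm1$.*

*Proof.* With $(z_1,z_2,z_3)=(x,y,z)$, three steps in each direction give
$$xyz\cdot z_6=a+ax+c(a+1)y+z+axy+c^2y^2+cyz+cxz,$$
$$xyz\cdot z_{-2}=ac^2+c^3x+(a+c^2)y+acz+cxy+y^2+ayz+cxz.$$
These agree exactly when $a=c$ and $c^2=1$. ∎

**Lemma 3.4.** *Let $b=c^2$ and $c^3=-1$. Then $f^{12}=\mathrm{id}$ if and only if $a=c/(1-c)$.*

*Proof.* We have $bc=-1$, $b^2=-c$ and $b^3=1$. Two consecutive instances of (2.1) then give
$$b\,w_{n+1}w_{n+4}+z_nz_{n+3}=K:=1+a(1+b).\tag{3.1}$$
The condition $a=c/(1-c)$ is equivalent to $K=0$.

If $K=0$, then $r_n=w_{n+1}/z_n$ satisfies $r_nr_{n+3}=c$. So $r_n$ is 6-periodic, and six consecutive terms have product $c^3=-1$. Iterating $z_{n+1}=r_nz_n-b$ shows that $z_{n+6}+z_n$ is a fixed polynomial in $r_n,\dots,r_{n+5}$. It is therefore 6-periodic, which means $z_{n+12}=z_n$.

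Conversely, suppose $f^{12}=\mathrm{id}$. Fix generic $z_{-2},z_{-1}$ and let $z_0\to0$. Then $z_1,z_2,z_3$ stay bounded. Going backward, $z_{-3},z_{-4},z_{-5}$ have simple poles, $z_{-6},z_{-7}$ stay bounded, and
$$w_4=w_{-8}=(a+cz_{-7}+z_{-6})/z_{-5}\to0.$$
Now (3.1) with $n=0$ gives $K=0$. ∎

*Proof of Theorem 2.* Lemmas 3.3 and 3.4 show that the listed recurrences are periodic. Their exact periods are found in the first two cases below. Conversely, let $f$ be nontrivial of period $p$. By Proposition 2.1 we may assume (2.1).

*Case 1: $b=c^2$, $c^3=-1$.* Here $\{\rho,\sigma\}=\{b\omega,b\omega^2\}$ and $b^3=1$. Lemma 3.1 gives $p=12$, and Lemma 3.4 determines $a$.

*Case 2: $b=0$, $c=\pm1$.* When $b=0$, Lemma 3.1 says that $\mu_{p/2}$ is generated by $\sqrt c$ and $i$. So $p=8$, and Lemma 3.3 gives $a=c$.

*Case 3: $b=0$, $c=\omega$.* Now $p=24$. If $a\ne0$, then $\delta_1(f)>1$ by Proposition 4.4, which is impossible. If $a=0$, the fixed point $z=1+\omega$ has multipliers $-\omega$ and $\pm i\omega$. These do not generate $\mu_{24}$, so this case cannot occur.

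*Case 4: all other $(b,c)$.* Alternative (iii) of Lemma 3.2 holds. If $a=b=0$, then $z=c+1$ is a regular fixed point, and (iii) gives $c^2+c+1=0$, which is Case 3. So both roots $z$ of the quadratic equation in (2.2) are regular. They are distinct, since a double root has 1 as a multiplier and Lemma 1.1 would give a curve of fixed points. By (iii), both satisfy $a+(c+1)z=c$, so $a=c=-1$. Lemma 3.1 now gives $b=0$ or $b=2$. The first is Case 2, and the second makes $\rho=\sigma$. So this case cannot occur either. ∎

**§4. Pseudo-automorphisms.** Let $f$ be as in Theorem 1. The substitution $z_n=\omega^2x_n$ gives
$$x_nx_{n+3}=k+\bar\omega x_{n+1}+\omega x_{n+2},\qquad k=a\omega^2\ne0.\tag{4.1}$$
Exchanging $x_1\leftrightarrow x_3$ and $\omega\leftrightarrow\bar\omega$, with $k$ fixed, turns $f$ into $f^{-1}$. We call this operation the *mirror* and denote it by a tilde. Anything proved for both values of $\omega$ has a valid mirror statement.

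The form $\Omega=dx_1\wedge dx_2\wedge dx_3/(x_1x_2x_3)$ satisfies $f^*\Omega=-\Omega$. Let $T=(\mathbf C^*)^3$ and $C=\{k+\bar\omega x_2+\omega x_3=0\}$. Then $f$ is an isomorphism from $T\setminus C$ to $T\setminus\tilde C$.

To form $Y\to\mathbf P^3$, blow up the points at infinity of the $x_1$- and $x_3$-axes, and then the lines at infinity of the planes $x_1=0$ and $x_3=0$. The complement of $T$ in the toric manifold $Y$ consists of eight divisors $R_j$, $j\in\mathbf Z/8$. The coordinates have the following orders along them.

| | $R_0$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ | $R_5$ | $R_6$ | $R_7$ |
|---|---|---|---|---|---|---|---|---|
| $x_1$ | −1 | −1 | −1 | 0 | 0 | 1 | 0 | 0 |
| $x_2$ | −1 | −1 | 0 | 0 | 1 | 0 | 0 | −1 |
| $x_3$ | −1 | 0 | 0 | 1 | 0 | 0 | −1 | −1 |

Note that $\tilde R_j=R_{-j}$. Write $(x_1,x_2,x_3)=(\xi,1,\eta)/\varepsilon$ and $s=\bar\omega\eta$, so that $R_0=\{\varepsilon=0\}$. At $\varepsilon=0$, (4.1) gives
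$$x_4=\frac{\bar\omega(1+s)}{\xi},\quad x_5=s,\quad \frac{x_6}{\varepsilon}=\frac{k+\bar\omega x_4+\omega s}{\eta},\quad x_7=\frac{k+\bar\omega s}{x_4},\quad x_8=\frac{k+\omega x_7}{s}.\tag{4.2}$$

**Lemma 4.1.** *Let $1\le j\le5$. At any point of $R_0$ where $\xi$, $\eta$ and the first $j$ quantities in (4.2) are finite and nonzero, $f^j$ is a local isomorphism of $Y$ taking $R_0$ to $R_j$. Moreover $fR_j=R_{j+1}$ for all $j\in\mathbf Z/8$.*

*Proof.* Near the open torus orbit of $R_j$, choose monomial coordinates $(\varepsilon',\xi',\eta')\in\mathbf C\times(\mathbf C^*)^2$. Then $\Omega=\pm d\varepsilon'\wedge d\xi'\wedge d\eta'/(\varepsilon'\xi'\eta')$. By (4.2) and the table, $f^j=(x_{j+1},x_{j+2},x_{j+3})$ pulls $\xi',\eta'$ back to units, and $\varepsilon'$ back to a unit times $\varepsilon$. Since $f^j$ preserves $\pm\Omega$, its Jacobian is a unit.

In particular $f^jR_0=R_j$ for $0\le j\le 5$. The mirror statement $f^{-j}R_0=R_{-j}$ closes the cycle. ∎

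**Proposition 4.2.** *Let $N=11$ if $k\ne1$, and $N=20$ if $k=1$. Then $f^{N+1}C=\tilde C$. For $1\le j\le N$, the divisor $F_j:=f^jC$ is the blowup of a point or a smooth curve in $Y\setminus T$.*

*Proof.* The conic
$$(\xi+k\omega)(\eta+k\bar\omega)=k(k-1)$$
in $R_0$ is its own mirror. It contains the curve $\gamma$ given by $\xi=-k\omega(s+\omega)/(s+k\omega)$. On $\gamma$, (4.2) becomes
$$x_4=-\frac{\omega(1+s)(s+k\omega)}{k(s+\omega)},\quad x_5=s,\quad x_7=-\frac{k\omega(s+\omega)}{1+s},\quad x_8=\frac{k(1-\bar\omega)}{1+s}.\tag{4.3}$$
The function $k+\bar\omega x_4+\omega s$ is not identically zero on $\gamma$: it has a pole at $s=-\omega$ if $k\ne1$, and it equals $(\omega-1)s$ if $k=1$. So Lemma 4.1 applies at the generic point of $\gamma$. For $0\le j\le5$ we get $f^j[\gamma]=[\gamma_j]$, where $\gamma_j$ is a curve in $R_j$.

By (4.3), $k+\bar\omega x_7+\omega x_8=0$ on $\gamma$. Hence $\gamma_5$ is the line $C\cap\{x_1=0\}$. The three components of $f$ are standard coordinates on the blowup of this line, and in them the exceptional divisor is $\tilde C$. Therefore
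$$f^6[\gamma]=\tilde C,\qquad\text{and by the mirror}\qquad f^6C=[\tilde\gamma].$$
If $k\ne1$, the conic is irreducible, so $\gamma=\tilde\gamma$ and $f^{12}C=\tilde C$.

If $k=1$, the conic splits into $\gamma=\{\xi=-\omega\}$ and $\tilde\gamma=\{s=-\omega\}$. Lemma 4.1 applies to $\tilde\gamma$ for $j\le3$, and gives $f^3[\tilde\gamma]=[\ell]$ with $\ell=\{x_2=-\omega,\ x_3=0\}$. The formula
$$f(y,\,-\omega+\varepsilon u,\,\varepsilon)=\big(-\omega+\varepsilon u,\ \varepsilon,\ \varepsilon(\bar\omega u+\omega)/y\big)$$
shows that $f[\ell]=[o]$, where $o=(-\omega,0,0)$. At $o$ the map $f$ is a local isomorphism, and $f(o)=(0,0,-\bar\omega)=\tilde o$. Thus $f^5[\tilde\gamma]=[\tilde o]$. The mirror of $f^4[\tilde\gamma]=[o]$ is $f^4[\tilde o]=[\gamma]$. Hence $f^9[\tilde\gamma]=[\gamma]$ and $f^{21}C=\tilde C$.

It remains to check that the curves are smooth. For $j=0,2,3,4,5$, the divisor $R_j$ is the strict transform of a plane. By (4.3), $\gamma_j$ is the strict transform of a line or an irreducible conic in that plane. The divisor $R_1$ maps to a line, and $\gamma_1$ maps birationally onto that line, with parameter $\eta$. So all the $\gamma_j$ are smooth. For $k=1$, the three forward images of $\tilde\gamma$ are a fiber of $R_1$ and two lines. The remaining curves are mirrors of these, and the same arguments apply. ∎

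The $F_j$ are distinct, since $F_i=F_j$ with $i<j$ would give $C=F_{j-i}$. So their centers are distinct. Define $Z\to Y$ by blowing up first the two points, if $k=1$, and then the strict transforms of the curves in any order. These strict transforms remain smooth, and the exceptional divisors are $F_1,\dots,F_N$.

**Corollary 4.3.** *$f_Z$ is a pseudo-automorphism.*

*Proof.* The divisors on $Z$ are the $R_j$, the $F_j$, and those meeting $T$. The map $f$ permutes the $R_j$ and sends $C\to F_1\to\dots\to F_N\to\tilde C$. It sends the divisors meeting $T$, other than $C$, bijectively to those other than $\tilde C$. ∎

**Proposition 4.4.** $\delta_1(f)=\delta_2(f)=\delta>1$.

*Proof.* The complement of the $R_j$ and $F_j$ in $Z$ is $T$. So $\mathrm{Pic}(Z)$ is generated by these divisors, with relations $\mathrm{div}\,x_3$, $\mathrm{div}\,x_2=f_*\mathrm{div}\,x_3$ and $\mathrm{div}\,x_1=f_*^2\mathrm{div}\,x_3$. On the span of the $R_j$, the map $f_*$ has finite order, so we work modulo this span.

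If $k\ne1$, the center of $F_j$ lies in $R_{j-6}$, and the table gives
$$\mathrm{div}\,x_3\equiv F_1-F_4-F_5-F_6+F_9=Q(f_*)F_1.$$
If $k=1$, the centers lie in $R_{-5},\dots,R_3$, then are $o$ and $\tilde o$, and then lie in $R_{-3},\dots,R_5$. This adds the terms $F_{10}-F_{13}-F_{14}-F_{15}+F_{18}$, so that $Q$ is replaced by $(1+t^9)Q$.

In either case the polynomial has degree $N-3$. The three relations therefore eliminate $F_{N-2},F_{N-1},F_N$, and $f_*$ acts on the quotient by the companion matrix of this polynomial. So the eigenvalues of $f_*$ are the roots of $Q$ together with roots of unity.

Now $t^{-4}Q(t)=u^4-4u^2-u+1$ with $u=t+1/t$. This quartic changes sign on each of $(-2,-1)$, $(-1,0)$, $(0,1)$ and $(2,3)$. Hence the roots of $Q$ are $\delta^{\pm1}$ and six numbers of modulus 1. Both $f_*$ and $f_*^{-1}$ have spectral radius $\delta$, and fact (a) completes the proof. ∎

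**§5. Positive entropy.** The Appendix gives a Laurent polynomial $W$ with $W\circ f=\bar\omega W$, in which the monomials $x_1$, $x_2$, $x_3$ and $1/(x_1x_2x_3)$ all occur. Choose a smooth projective modification $X\to Z$ on which $W$ is a morphism to $\mathbf P^1$.

**Lemma 5.1.** *Every component of a general fiber of $W$ in $X$ carries a nonzero holomorphic 2-form.*

*Proof.* It suffices to show that $W$ has a pole along every divisor $E$ on which $\Omega$ has one. The residue $\Omega/dW$ is then the required form.

Choose monomial coordinates $y_1,y_2,y_3$ on $T$ whose orders along $E$ are $r,0,0$. Then $\Omega$ has at most a simple pole on $E$, with residue $\pm r\,d\log y_2\wedge d\log y_3$. If there is a pole, then $r\ne0$ and $y_2|_E$, $y_3|_E$ are algebraically independent. So the terms of lowest order in $W$ cannot cancel, and the order of $W$ is the least order of its monomials. The orders of $x_1,x_2,x_3,1/(x_1x_2x_3)$ have sum zero and do not all vanish, so one of them is negative. ∎

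*Proof of Theorem 1.* By Corollary 4.3, Proposition 4.4 and fact (b), it remains to show that the entropy of $f_Z$ is at least $\log\delta$.

Choose $m>0$ so that $f^m$ preserves each component of the general fiber of $W$. By fact (d), some component $S$ of a very general fiber has $\delta_1(f^m|_S)=\delta^m$. By Lemma 5.1, $S$ has nonnegative Kodaira dimension, so $f^m|_S$ induces an automorphism $g$ of its minimal model $S'$. By fact (c), $g$ has entropy $m\log\delta$.

Let $\nu$ be an ergodic measure of positive entropy for $g$. It has no atoms. If it charged an irreducible curve, that curve would be periodic and its orbit would carry $\nu$. This is impossible, because automorphisms of curves have zero entropy. So $\nu$ gives no mass to curves.

The surface $S$ meets $T$, so $S'$ maps birationally onto a surface in $Z$. Outside countably many curves of $S'$, this map is injective, conjugates $g$ to $f_Z^m$, and takes values at points whose orbits avoid indeterminacy. Thus $(g,\nu)$ embeds measurably in the $m$th power of the shift on $\hat Z$. The variational principle on the compact space $\hat Z$ gives $m\,h_{\rm top}(f_Z)\ge h_\nu(g)$. Taking the supremum over $\nu$, we obtain $h_{\rm top}(f_Z)\ge\log\delta$. ∎

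**§A. Appendix: The invariant polynomial.** Up to a constant factor, the following is the quartic of [BK1, §B] in the coordinates (4.1). With $\kappa=1-k+k^2$, let
$$\begin{aligned}P(x,y,z)={}&k^2+k(k+1)(\bar\omega x+\omega z)+k(k-1)y\\&+k(\omega x^2+\bar\omega z^2)+(1-k)y^2+\kappa(\omega xy+xz+\bar\omega yz)\\&+y^3+y^2\big((\omega+k\bar\omega)x+(\bar\omega+k\omega)z\big)+ky(x^2+z^2)\\&+xz\big((1+k\omega)x+(1+k\bar\omega)z\big)+x^2z^2+kxyz(\bar\omega x+y+\omega z),\end{aligned}$$
and put $W=P/(xyz)$. Since $k\ne0$, the four monomials required in §5 occur in $W$.

**Lemma A.1.** $W\circ f=\bar\omega W$.

*Proof.* Let $A$ and $B$ be the coefficients of $x^2$ and $x$ in $P$:
$$A=(z+1)(z+k\omega)+ky(1+\bar\omega z),$$
$$B=k(k+1)\bar\omega+\kappa(\omega y+z)+(\omega+k\bar\omega)y^2+(1+k\bar\omega)z^2+kyz(y+\omega z).$$
Let $\tilde A,\tilde B$ be obtained from these by exchanging $y\leftrightarrow z$ and $\omega\leftrightarrow\bar\omega$. By inspection $\tilde B=\bar\omega B$, and one multiplication gives $P(0,y,z)=\omega(k+\bar\omega y+\omega z)\tilde A$. With $(y,z)=(x_2,x_3)$, it follows from (4.1) that
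$$x_2x_3\,W(x_1,x_2,x_3)=Ax_1+B+\omega\tilde Ax_4.$$
The polynomial $P$ is unchanged when we exchange $x\leftrightarrow z$ and $\omega\leftrightarrow\bar\omega$. Reversing the order of $x_1,\dots,x_4$ therefore gives
$$x_2x_3\,W(x_2,x_3,x_4)=\tilde Ax_4+\tilde B+\bar\omega Ax_1.$$
This is $\bar\omega$ times the previous expression. ∎
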